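\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent{\sc $\diamond$ Step #1.}}

\title[The optimal order of spectral stability]{The optimal order of spectral stability for the Dirichlet and Neumann Laplacian in Reifenberg-flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

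\begin{abstract}
We prove that the Dirichlet and Neumann eigenvalues of $\eps$-Reifenberg-flat domains are H\"older continuous in the Hausdorff distance with exponent $1-C\eps^2$. No assumption is made on the measure of the boundary, and the constants depend only on the dimension. The order $\eps^2$ is optimal for both problems and in every dimension, even among domains whose boundaries have uniformly bounded measure. In particular, the Lipschitz estimate fails for every $\eps>0$. When the flatness $\eps(r)$ varies slowly with the scale, the Lipschitz estimate holds if and only if $\int_0\eps(r)^2\,dr/r<\infty$. The main tool is a Rellich identity, which is followed from one scale to the next.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $\Omega\subseteq\R^N$, $N\geq2$, be a bounded open set for which $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. We write
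$$
0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots,\qquad 0=\mu_1(\Omega)\leq\mu_2(\Omega)\leq\dots
$$
for the eigenvalues of the Dirichlet and of the Neumann Laplacian, repeated with multiplicity. Given two such sets $\Omega_a$ and $\Omega_b$, we put $\lambda_n^a:=\lambda_n(\Omega_a)$, and so on. This paper concerns the best exponent $\alpha$ in the estimates
\begin{equation}\label{e:holder}
|\lambda_n^a-\lambda_n^b|\leq K_n\, d_H(\Omega_a^c,\Omega_b^c)^\alpha,\qquad
|\mu_n^a-\mu_n^b|\leq K_n\, d_H(\Omega_a^c,\Omega_b^c)^\alpha,
\end{equation}
where $d_H$ is the Hausdorff distance and $\Omega^c:=\R^N\setminus\Omega$.

A survey of such estimates can be found in~\cite{BLL}. For the Dirichlet problem, Davies~\cite{Davies} obtained a rate for inner approximations which is governed by the Hardy constant of the domain, and the estimates of Savar\'e and Schimperna~\cite{SS} give $\alpha=1$ in Lipschitz domains. Burenkov and Davies~\cite{BD} studied the Neumann problem in H\"older domains.

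The closest work to ours is that of Lemenant, Milakis and Spinolo~\cite{LMS}, which extends~\cite{LM} and deals with domains that are flat in the sense of Reifenberg~\cite{Reif}. They reach any $\alpha<1$, provided that the flatness parameter $\eps$ is below a threshold depending on $\alpha$. Their constants are proportional to the $\Hh^{N-1}$ measure of the boundaries, and their Neumann estimate also involves $d_H(\Omega_a,\Omega_b)$. This leaves open whether $\alpha=1$ can be reached and, if it cannot, how large the loss is. The present paper makes three contributions.

First, the loss $1-\alpha$ is at most of order $\eps^2$. The method of~\cite{LMS} adds up bounds for the energy of an eigenfunction in single balls. It must lose an amount of order $\eps$, as one sees from a sector of opening $\pi+\eps$. We estimate the energy of a whole boundary strip at once, and the first order terms cancel.

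Second, the measure of the boundary plays no role, so that snowflake domains are covered. We need neither connectedness, nor a bound on the diameter, nor smallness of $d_H$.

Third, a loss of order $\eps^2$ does occur, even under all the hypotheses of~\cite{LMS}.

We allow the flatness to depend on the scale.

\begin{defin}\label{d:flat}
Let $r_0>0$ and let $\eps:\,]0,r_0]\to\,]0,1/2[$ be nondecreasing. A nonempty open set $\Omega\subsetneq\R^N$ is an $(\eps,r_0)$-Reifenberg-flat domain if, for all $x\in\partial\Omega$ and $0<r\leq r_0$, there is a unit vector $\nu=\nu(x,r)$ such that
\begin{equation*}
\begin{split}
&\{y\in B(x,r):\ (y-x)\cdot\nu>r\eps(r)\}\subseteq\Omega,\\
&\{y\in B(x,r):\ (y-x)\cdot\nu<-r\eps(r)\}\subseteq\Omega^c.
\end{split}
\end{equation*}
\end{defin}

For constant $\eps$, this is equivalent to the definition in~\cite{LMS} up to a factor $2$ in $\eps$; see~\cite[Lemma 5]{LMS2}. We set
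$$
\Phi(\delta):=\int_{\min\{\delta,r_0\}}^{r_0}\eps(r)^2\,\frac{dr}{r}.
$$

\begin{theo}[Dirichlet Problem]\label{t:dir}
There are positive constants $\eps_*$ and $C$, depending only on $N$, with the following property. Let $\Omega_a,\Omega_b\subseteq\R^N$ be bounded $(\eps,r_0)$-Reifenberg-flat domains with $\eps(r_0)\leq\eps_*$, and let $\delta>0$ satisfy $d_H(\Omega_a^c,\Omega_b^c)\leq\delta$. Then, for every $n\geq1$,
$$
|\lambda_n^a-\lambda_n^b|\leq C\big(\max\{\lambda_n^a,\lambda_n^b\}+r_0^{-2}\big)^{3/2}\,\delta\, e^{C\Phi(\delta)}.
$$
\end{theo}

\begin{theo}[Neumann Problem]\label{t:neu}
Under the hypotheses of Theorem~\ref{t:dir}, for every $n\geq1$,
$$
|\mu_n^a-\mu_n^b|\leq C\big(\max\{\mu_n^a,\mu_n^b\}+r_0^{-2}\big)^{3/2}\,\delta\, e^{C\Phi(\delta)}.
$$
\end{theo}

Each domain contains a ball of radius $r_0/4$, so that $\mu_n\leq\lambda_n\leq Cn^{2/N}r_0^{-2}$. For constant $\eps$ and $\delta\leq r_0$ we therefore obtain
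$$
|\lambda_n^a-\lambda_n^b|+|\mu_n^a-\mu_n^b|\leq \frac{Cn^{3/N}}{r_0^2}\Big(\frac{\delta}{r_0}\Big)^{1-C\eps^2}.
$$

To state the converse, we call $\eps$ \emph{slowly varying} if $r^{-1/4}\eps(r)$ is nonincreasing. Constant functions are slowly varying.

\begin{theo}[Optimality]\label{t:opt}
For every $N\geq2$ there is $c=c(N)>0$ with the following property. Let $\eps$ be slowly varying, with $\int_0^{r_0}\eps(r)^2\,dr/r=\infty$. Then there are $\delta_0>0$, an index $n\geq2$, and bounded, connected, $(\eps,r_0)$-Reifenberg-flat domains $\Omega\subseteq\R^N$ and $\Omega_\delta\subseteq\Omega$, $0<\delta<\delta_0$, such that
\begin{itemize}
\item $\Hh^{N-1}(\partial\Omega)+\sup_\delta\Hh^{N-1}(\partial\Omega_\delta)<\infty$;
\item $d_H(\Omega^c,\Omega_\delta^c)\leq\delta$;
\item $\lambda_1(\Omega_\delta)-\lambda_1(\Omega)\geq\delta e^{c\Phi(\delta)}$ and $\mu_n(\Omega)-\mu_n(\Omega_\delta)\geq\delta e^{c\Phi(\delta)}$.
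\end{itemize}
\end{theo}

Fix one of the two boundary conditions. We call $\alpha$ \emph{admissible} if, for each $n$, the corresponding estimate in~\eqref{e:holder} holds with a single constant $K_n$ for all bounded $(\eps,r_0)$-Reifenberg-flat domains with $d_H(\Omega_a^c,\Omega_b^c)\leq r_0$. The three theorems give the following.

\begin{cor}\label{c:main}
For both the Dirichlet and the Neumann problem:
\begin{enumerate}
\item[\rm(i)] if $\eps\leq\eps_*$ is constant, the supremum $\alpha(\eps)$ of the admissible exponents satisfies
$$1-C\eps^2\leq\alpha(\eps)\leq1-c\,\eps^2;$$
\item[\rm(ii)] if $\eps$ is slowly varying, then $\alpha=1$ is admissible if and only if $\int_0^{r_0}\eps(r)^2\,dr/r<\infty$.
\end{enumerate}
\end{cor}

We add four remarks.
\begin{enumerate}
\item No smallness is needed in (ii): if the integral converges, then $\eps(r)\to0$ and we can decrease $r_0$. This implication does not use slow variation either.
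\item In the Dirichlet case it is enough that one of the two sets be flat, provided that they differ only near its boundary. See Remark~\ref{r:one}.
\item The square of the flatness is familiar in geometric measure theory. It appears in the bound $N-1+C\eps^2$ of Mattila and Vuorinen~\cite{MV} for the dimension of a flat set, and in the bi-Lipschitz parameterizations of Toro~\cite{Toro} and of David and Toro~\cite{DT}. In the plane, a related fact is the quadratic behavior of the integral means spectrum of conformal maps~\cite[Chapter 8]{Pom}. For other boundary estimates in flat domains, see~\cite{BW} and, when the boundary is also Ahlfors regular,~\cite{HMT,KT}.
\item We determine the order of $1-\alpha(\eps)$, but not the best coefficient of $\eps^2$. We also make no claim that the dependence on $n$ is optimal.
\end{enumerate}

\subsection{Outline}
Theorems~\ref{t:dir} and~\ref{t:neu} are proved together, as follows.
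\begin{enumerate}
\item[(i)] As in~\cite{Davies,LMS}, we reduce the problem to an estimate on the energy in a strip of width comparable to $\delta$ along the boundary.
\item[(ii)] The Rellich identity, a classical tool in Lipschitz domains~\cite{JK}, writes $\int_{\partial\Omega}|\nabla u|^2X\cdot\nu$ as a solid integral $\Rr(X)$, which makes sense in any open set. If $X_k$ is a unit normal field regularized at scale $\theta^k$, then $\Rr(X_k)$ controls the normalized energy in the strip of that width, up to an excess term.
\item[(iii)] The normal part of $X_{k+1}-X_k$ has size $\eps^2$. The tangential part has size $\eps$, but $\Rr$ gains a further factor $\eps$ on tangential fields, again up to the excess. Since the excess decays, each change of scale costs only a factor $1+C\eps^2$.
\end{enumerate}

Section~\ref{s:prel} collects the geometric tools, and Section~\ref{s:red} contains the reduction (i). In Section~\ref{s:stab} we carry out (ii) and (iii) and prove Theorems~\ref{t:dir} and~\ref{t:neu}. Theorem~\ref{t:opt} is proved in Section~\ref{s:opt}.

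\subsection{Notation}
The letters $C,c$ denote positive constants which depend only on $N$ and may change at each occurrence. The threshold $\eps_*$ is decreased finitely many times. For a given domain $\Omega$ we fix a choice of the vectors $\nu(x,r)$, and we write:\\
$d(y):=\dist(y,\Omega^c)-\dist(y,\Omega)$, the signed distance, which is $1$-Lipschitz;\\
$d_t:=d*\varphi_t$, where $\varphi_t\geq0$ is a standard radial mollifier supported in $B(0,t)$;\\
$\Sigma_t:=\{0<d<t\}$;\\
$V(\Omega):=H^1_0(\Omega)$ in the Dirichlet case and $V(\Omega):=H^1(\Omega)$ in the Neumann case.\\
Functions in $H^1_0(\Omega)$ are extended by zero.

\section{Preliminary results}\label{s:prel}
In this section $\Omega$ is an $(\eps,r_0)$-Reifenberg-flat domain with $\eps(r_0)\leq\eps_*$, $x\in\partial\Omega$ and $r\leq r_0$. Definition~\ref{d:flat} shows that
\begin{equation}\label{e:height}
B(y,s)\subseteq\Omega\cap B(x,r)\quad\Longrightarrow\quad (y-x)\cdot\nu(x,r)\geq s-r\eps(r).
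\end{equation}

\begin{lem}\label{l:geo}
Let $\nu=\nu(x,r)$ and $h(y):=(y-x)\cdot\nu$.
\begin{enumerate}
\item[\rm(i)] If $y\in\partial\Omega$ and $B(y,s)\subseteq B(x,r)$, then $|\nu(y,s)-\nu|\leq8\eps(r)r/s$.
\item[\rm(ii)] We have $|d-h|\leq r\eps(r)$ in $B(x,r/3)$. If $t\leq r/12$, then
$$|d_t-h|+t|\nabla d_t-\nu|+t^2|D^2d_t|\leq Cr\eps(r)\quad\text{in }B(x,r/4).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu'=\nu(y,s)$. If (i) fails, the point $z=y+\frac s2\frac{\nu-\nu'}{|\nu-\nu'|}$ satisfies $h(z)>r\eps(r)$ and $(z-y)\cdot\nu'<-s\eps(s)$. It then lies in both $\Omega$ and $\Omega^c$, which is absurd.

Let $y\in B(x,r/3)$. The boundary points nearest to $y$ lie in $B(x,r)\cap\{|h|\leq r\eps(r)\}$, and the line $y+\R\nu$ passes from $\Omega^c$ to $\Omega$ across this set. Hence $|d(y)-h(y)|\leq r\eps(r)$. The rest of (ii) follows from $d_t-h=(d-h)*\varphi_t$.
\end{proof}

We now consider the convex set
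$$K(x,r):=\{y\in B(x,r):\ (y-x)\cdot\nu(x,r)>r/100\}\subseteq\Omega,$$
and we denote by $w_{x,r}$ the mean of a function $w$ over $K(x,r)$.

\begin{lem}\label{l:poin}
Let $w\in H^1(\Omega\cap B(x,r))$.
\begin{enumerate}
\item[\rm(i)] If $y\in\partial\Omega$, $B(y,s)\subseteq B(x,r)$ and $s\geq r/20$, then
$$|w_{y,s}-w_{x,r}|\leq Cr^{1-N}\int_{\Omega\cap B(x,r)}|\nabla w|.$$
\item[\rm(ii)] For every measurable $S\subseteq\Omega\cap B(x,r/8)$,
$$\int_S|w-w_{x,r}|^2\leq Cr|S|^{1/N}\int_{\Omega\cap B(x,r)}|\nabla w|^2.$$
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{l:geo}(i), both $K(y,s)$ and $K(x,r)$ contain $B(y+\frac s2\nu(y,s),\frac s8)$. Thus (i) follows from the Poincar\'e inequality in these two convex sets.

In (ii) we may assume that $w$ is smooth in $\Omega\cap B(x,r)$. Given $y\in S$, let $y^*$ be a nearest boundary point. Let $s_j:=2^{-j}r$, and let $J\geq1$ satisfy $2d(y)\leq s_J<4d(y)$. Then $B(y^*,s_1)\subseteq B(x,r)$, and $y\in K(y^*,s_J)$ by~\eqref{e:height}. The potential estimate in convex sets~\cite[Lemma 7.16]{GT} gives
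$$|w(y)-w_{y^*,s_J}|\leq CI(y),\qquad I(y):=\int_{\Omega\cap B(x,r)}\frac{|\nabla w(z)|}{|y-z|^{N-1}}\,dz.$$
We apply (i) along the chain $K(y^*,s_J),\dots,K(y^*,s_1),K(x,r)$. Since $B(y^*,s_j)\subseteq B(y,2s_j)$, we obtain $|w(y)-w_{x,r}|\leq CI(y)$. By the Cauchy--Schwarz inequality, $I(y)^2\leq Cr\int|\nabla w(z)|^2|y-z|^{1-N}dz$. It remains to integrate over $S$, using $\int_S|y-z|^{1-N}dy\leq C|S|^{1/N}$.
\end{proof}

If $\Omega$ is bounded, (ii) shows that $\int_{\Sigma_t}w^2\to0$ as $t\to0$, uniformly on bounded subsets of $H^1(\Omega)$. Hence $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, and the Neumann spectrum is discrete.

A \emph{$t$-net} is a maximal subset $\{x_i\}$ of $\partial\Omega$ whose points have mutual distances at least $t$. For fixed $\Lambda$, the balls $B(x_i,\Lambda t)$ have bounded overlap. We choose $\chi_i\in C^\infty_c(B(x_i,3t))$ with $0\leq\chi_i\leq1$, $\chi_i=1$ in $B(x_i,2t)$ and $|\nabla\chi_i|\leq C/t$. We then set $\psi_i:=\chi_i/\max\{1,\sum_j\chi_j\}$ and $\Psi:=\sum_i\psi_i$. These \emph{cut-off functions} satisfy
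\begin{equation}\label{e:cutoff}
\begin{split}
&|\nabla\psi_i|+|\nabla\Psi|\leq C/t,\qquad \psi_i\geq c\ \text{ in }B(x_i,2t),\\
&0\leq\Psi\leq1,\qquad \Psi=1\ \text{ in }\{|d|<t\},\qquad\Psi=0\ \text{ in }\{|d|\geq3t\}.
\end{split}
\end{equation}

Our last tool provides flat inner and outer approximations.

\begin{lem}\label{l:smooth}
Let $\Omega$ be bounded, let $\delta\leq r_0/16$, and set $\Omega_\delta^\pm:=\{d_\delta>\mp2\delta\}$. Then
$$\{d>3\delta\}\subseteq\Omega_\delta^-\subseteq\{d>\delta\},\qquad\{d>-\delta\}\subseteq\Omega^+_\delta\subseteq\{d>-3\delta\},\qquad d_H(\Omega^c,(\Omega_\delta^\pm)^c)\leq7\delta.$$
Moreover, $\Hh^{N-1}(\partial\Omega^\pm_\delta)\leq C|\{|d|<\delta\}|/\delta$, and $\Omega^\pm_\delta$ is $(\tilde\eps,r_0/16)$-Reifenberg-flat with
$$\tilde\eps(r)=C\min\{1,r/\delta\}\,\eps(16\max\{r,\delta\}).$$
If $\eps$ is slowly varying, then $\tilde\eps\leq C\eps$.
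\end{lem}
\begin{proof}
The inclusions follow from $|d_\delta-d|\leq\delta$. They imply the bound on $d_H$, because Lemma~\ref{l:geo}(ii) gives $d(x-4\delta\nu(x,16\delta))<-3\delta$ for every $x\in\partial\Omega$.

Let $z\in\partial\Omega^\pm_\delta$ and choose $x\in\partial\Omega$ with $|x-z|\leq3\delta$. Given $r\leq r_0/16$, put $R:=16\max\{r,\delta\}$, so that $B(z,r)\subseteq B(x,R/4)$. We use Lemma~\ref{l:geo}(ii) at scale $R$, with $t=\delta$. For $y\in B(z,r)$ it gives
\begin{align*}
|d_\delta(y)-d_\delta(z)-(y-z)\cdot\nu(x,R)|&\leq Cr\eps(R)&&\text{if }r\geq\delta,\\
|d_\delta(y)-d_\delta(z)-(y-z)\cdot\nabla d_\delta(z)|&\leq Cr^2\eps(R)/\delta&&\text{if }r\leq\delta.
\end{align*}
It also gives $|\nabla d_\delta-\nu(x,16\delta)|\leq1/2$ in $B(x,4\delta)$. The flatness follows, and so does the bound $\Hh^{N-1}(\partial\Omega_\delta^\pm\cap B(x,4\delta))\leq C\delta^{N-1}$. We sum this bound over a $\delta$-net, which has at most $C\delta^{-N}|\{|d|<\delta\}|$ points. The last assertion follows from $\eps(R)\leq(R/r)^{1/4}\eps(r)$.
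\end{proof}

\section{Reduction to boundary energy estimates}\label{s:red}
In this section and in the next one we treat the two boundary conditions together, and $\lambda_n$ stands for the $n$-th eigenvalue of either problem. We denote by $S_n^b\subseteq V(\Omega_b)$ the span of the first $n$ eigenfunctions in $\Omega_b$, and we set
$$\ell:=(\lambda_n^b+r_0^{-2})^{-1/2}\leq r_0.$$
The test functions in the next proof are essentially those of~\cite{LMS}.

\begin{lem}\label{l:red}
There is $C_0=C_0(N)$ with the following property. Let $\Omega_a,\Omega_b,\delta$ be as in Theorem~\ref{t:dir}, with $\delta\leq r_0/32$, and let $d$ and $\Sigma_t$ refer to $\Omega_b$. Assume that $C_0A\leq1/2$ and that
$$\int_{\Sigma_{32\delta}}\big(\ell^2|\nabla u|^2+u^2\big)\leq A\int_{\Omega_b}u^2\qquad\text{for all }u\in S_n^b.$$
Then $\lambda_n^a\leq\lambda_n^b+4C_0A\ell^{-2}$.
\end{lem}
\begin{proof}
Put $t:=4\delta$.

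\step1 We show that $\{d>\delta\}\subseteq\Omega_a\subseteq\{d>-t\}$. The first inclusion follows directly from $d_H(\Omega_a^c,\Omega_b^c)\leq\delta$. If $y\in\Omega_a\setminus\Omega_b$, there is $x\in\partial\Omega_a$ with $|x-y|\leq\delta$. Let $\nu$ be the normal of $\Omega_a$ in $B(x,4\delta)$. The point $x+2\delta\nu$ is at distance greater than $\delta$ from $\Omega_a^c$, so it belongs to $\Omega_b$. Hence $d(y)\geq-3\delta$.

\step2 We take a $t$-net $\{x_i\}$ of $\partial\Omega_b$, with its cut-off functions. For $u\in V(\Omega_b)$ we define
$$\tilde u:=(1-\Psi)u{\bf1}_{\Omega_b}+\sum_jm_j\psi_j,$$
where $m_j:=0$ in the Dirichlet case and $m_j:=u_{x_j,t}$ in the Neumann case. The map $u\mapsto\tilde u|_{\Omega_a}$ is linear, and by Step 1 it takes values in $V(\Omega_a)$. Also, $\tilde u=u$ in $\{d\geq3t\}$.

The balls $B(x_i,4t)$ cover $\{|d|<3t\}$. Fix $i$, and let $m:=0$ in the Dirichlet case and $m:=u_{x_i,8t}$ in the Neumann case. In $B(x_i,4t)\cap\{d>-t\}$ we have
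$$\tilde u-m=(1-\Psi)(u-m){\bf 1}_{\{d\geq t\}}+\sum_{|x_j-x_i|<7t}(m_j-m)\psi_j.$$
By~\eqref{e:height}, $B(x_i,4t)\cap\{d\geq t\}\subseteq K(x_i,8t)$. For the indices $j$ in the sum,
$$\int_{K(x_i,8t)}|u-m|^2+t^N|m_j-m|^2\leq Ct^2\int_{\Omega_b\cap B(x_i,8t)}|\nabla u|^2.$$
In the Neumann case this follows from the Poincar\'e inequality and Lemma~\ref{l:poin}(i). In the Dirichlet case it holds because $u$ vanishes on a fixed portion of $B(x_i,8t)$. Using~\eqref{e:cutoff} and summing over $i$, we get
$$\int_{\Omega_a}|\nabla\tilde u|^2\leq\int_{\Omega_b}|\nabla u|^2+C_0\int_{\Sigma_{8t}}|\nabla u|^2,\qquad\int_{\Omega_a}\tilde u^2\geq\int_{\Omega_b}u^2-\int_{\Sigma_{3t}}u^2,$$
with $C_0\geq1$.

\step3 By the hypothesis, $u\mapsto\tilde u|_{\Omega_a}$ is injective on $S_n^b$. The min-max principle gives $\lambda_n^a\leq(\lambda_n^b+C_0A\ell^{-2})/(1-A)$. Since $\lambda_n^b\leq\ell^{-2}$ and $A\leq1/2$, the lemma follows.
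\end{proof}

\section{Stability estimates for Dirichlet and Neumann eigenvalues}\label{s:stab}
Let $\Omega$ be an $(\eps,r_0)$-Reifenberg-flat domain, possibly unbounded, with $\eps(r_0)\leq\eps_*$. Let $f\in L^2(\Omega)$ and $u\in V(\Omega)$ satisfy
\begin{equation}\label{e:weak}
\int_\Omega\nabla u\cdot\nabla v=\int_\Omega fv\qquad\text{for all }v\in V(\Omega).
\end{equation}
The central estimate of the paper is the following.

\begin{prop}\label{p:strip}
For $0<\delta\leq r\leq r_0$,
$$\int_{\Sigma_\delta}|\nabla u|^2\leq C\,\frac\delta r\,e^{C\Phi(\delta)}\int_\Omega\big(|\nabla u|^2+r^2f^2\big).$$
\end{prop}

\subsection{Decay of the excess}
Given a unit vector $\nu$, we put $L_\nu:=\R\nu$ in the Dirichlet case and $L_\nu:=\nu^\perp$ in the Neumann case. For $x\in\partial\Omega$ and $r\leq r_0$ we define
\begin{gather*}
e(x,r):=\frac1r\int_{\Omega\cap B(x,r)}|\nabla u|^2,\qquad \phi(x,r):=r\int_{\Omega\cap B(x,r)}f^2,\\
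b(x,r):=\min_{p\in L_{\nu(x,r)}}\frac1r\int_{\Omega\cap B(x,r)}|\nabla u-p|^2.
\end{gather*}
We call $b$ the \emph{excess}, and we denote the minimizer by $p=p(x,r)$. By orthogonality,
\begin{equation}\label{e:pyth}
b+c|p|^2r^{N-1}\leq e\leq b+C|p|^2r^{N-1}.
\end{equation}
The quantities $e$, $b$, $\phi$ and $|p|^2r^{N-1}$ scale in the same way under dilations. The next lemma follows the usual compactness scheme of regularity theory. What matters is that the error is linear in $\eps$.

\begin{lem}\label{l:excess}
There is $C_1=C_1(N)$ with the following property. For each $\theta\in\,]0,1/20]$ there is $C_\theta=C(N,\theta)$ such that, if $\eps(r)\leq1/C_\theta$ and $x,y\in\partial\Omega$ satisfy $|x-y|<r/20$, then
$$b(y,\theta r)\leq C_1\theta^{N+1}b(x,r)+C_\theta\big(\eps(r)e(x,r)+\phi(x,r)\big).$$
\end{lem}
\begin{proof}
Fix $\theta$, and suppose that for every integer $j$ the statement fails with $C_\theta=j$. We label the counterexamples by $j$ and normalize them so that $x=0$, $r=1$ and $\nu(0,1)=\nu:=(0,\dots,0,1)$. In particular $\eps_j:=\eps_j(1)\to0$. We write $B_s:=B(0,s)$ and $B^+:=B_1\cap\{z_N>0\}$. The symbols $e_j,b_j,\phi_j,p_j$ without arguments refer to $B_1$.

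\step1 By Lemma~\ref{l:geo}(i), any $q\in L_\nu$ is within $8\eps_j|q|/\theta$ of $L_{\nu(y_j,\theta)}$. Hence
\begin{equation}\label{e:tilt}
b_j(y_j,\theta)\leq\frac2\theta\int_{\Omega_j\cap B(y_j,\theta)}|\nabla u_j-q|^2+C\theta^{N-3}\eps_j^2|q|^2.
\end{equation}
Taking $q=p_j$, we find $j(\eps_je_j+\phi_j)<2b_j/\theta+C\theta^{N-3}\eps_j^2e_j$. Thus $b_j>0$ for large $j$. After multiplying $u_j$ and $f_j$ by a constant, we have
$$b_j=1,\qquad\eps_j|p_j|^2+\phi_j\to0,\qquad b_j(y_j,\theta)>C_1\theta^{N+1}.$$
Let $g_j:={\bf1}_{\Omega_j}(\nabla u_j-p_j)$, which has norm $1$ in $L^2(B_1)$. If $v\in V(\Omega_j)$ vanishes outside a compact subset of $B_1$, then
\begin{equation}\label{e:almost}
\Big|\int_{\Omega_j}g_j\cdot\nabla v\Big|=\Big|\int_{\Omega_j}f_jv-\int_{\Omega_j}p_j\cdot\nabla v\Big|\leq o(1)\|v\|_{H^1(\Omega_j)}.
\end{equation}
Indeed, in the Dirichlet case the integral of $p_j\cdot\nabla v$ is zero. In the Neumann case $p_j$ is horizontal, so the integral over $\{z_N>\eps_j\}$ is zero, and the remaining part is at most $C\eps_j^{1/2}|p_j|\,\|\nabla v\|_{L^2}$.

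\step2 In $\Omega_j\cap B_1$ we define
$$w_j:=u_j-(p_j\cdot\nu)(z_N-\eps_j)_+\quad\text{(Dirichlet)},\qquad w_j:=u_j-p_j\cdot z-m_j\quad\text{(Neumann)},$$
where the constant $m_j$ is chosen so that $(w_j)_{0,1}=0$. We set $w_j:=0$ in $B_1\setminus\Omega_j$. In both cases $\psi w_j\in V(\Omega_j)$ for $\psi\in C^\infty_c(B_1)$, and
$$\int_{\Omega_j\cap B_1}|\nabla w_j-g_j|^2\leq C\eps_j|p_j|^2\to0.$$
We claim that, along a subsequence and for some $h\in H^1(B^+)$,
\begin{equation}\label{e:conv}
w_j\to h{\bf1}_{B^+}\ \text{ in }L^2(B_{1/8}),\qquad g_j\rightharpoonup{\bf1}_{B^+}\nabla h\ \text{ in }L^2(B_1).
\end{equation}
In the Dirichlet case $w_j$ vanishes in $\{z_N<-\eps_j\}$, so it is bounded in $H^1(B_1)$. The claim follows, and $h$ has zero trace on $\{z_N=0\}$. In the Neumann case we use Rellich's theorem in $B_1\cap\{z_N>s\}$ for each small $s>0$. It suffices to combine it with the bound $\int_{B_{1/8}\cap\{|z_N|\leq s\}}w_j^2\leq Cs^{1/N}$, which is given by Lemma~\ref{l:poin}(ii).

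We pass to the limit in~\eqref{e:almost}, with $v\in C^\infty_c(B^+)$ in the Dirichlet case and $v\in C^\infty_c(B_1)$ in the Neumann case. It follows that the odd, respectively even, extension of $h$ is harmonic in $B_1$. In particular $|\nabla h|+|D^2h|\leq C$ in $B_{1/2}$, and $\nabla h\in L_\nu$ on $\{z_N=0\}$.

\step3 Let $0\leq\psi\in C_c^\infty(B_{1/8})$. From~\eqref{e:almost} with $v=\psi w_j$ and from~\eqref{e:conv},
$$\int\psi|g_j|^2=-\int w_j\,g_j\cdot\nabla\psi+o(1)\longrightarrow-\int_{B^+}h\nabla h\cdot\nabla\psi=\int_{B^+}\psi|\nabla h|^2.$$
Hence $g_j$ converges strongly in $L^2(B_{1/10})$. We may assume that $y_j\to y\in\{z_N=0\}$. Taking $q=p_j+\nabla h(y)$ in~\eqref{e:tilt}, we obtain
$$\limsup_j b_j(y_j,\theta)\leq\frac2\theta\int_{B(y,\theta)}|\nabla h-\nabla h(y)|^2\leq C\theta^{N+1}.$$
This is a contradiction if $C_1>C$.
\end{proof}

\subsection{The Rellich functional}
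Let $\sigma:=1$ in the Dirichlet case and $\sigma:=-1$ in the Neumann case. For a bounded Lipschitz vector field $X$ on $\R^N$ we set
$$\Rr(X):=\sigma\int_\Omega\Big(|\nabla u|^2\operatorname{div}X-2\nabla u\cdot DX\,\nabla u+2f\,X\cdot\nabla u\Big).$$
Since $u\in H^2_{\rm loc}(\Omega)$, the integrand is the divergence of the integrable field $|\nabla u|^2X-2(X\cdot\nabla u)\nabla u$. Therefore
\begin{equation}\label{e:rellich}
\Rr(X)=0\qquad\text{if $X$ vanishes in $\{|d|<s\}$ for some }s>0.
\end{equation}
If $X$ is supported in $B(x,r)$, with $x\in\partial\Omega$, then clearly
\begin{equation}\label{e:trivial}
|\Rr(X)|\leq Cr\|DX\|_\infty\big(e(x,r)+\phi(x,r)\big).
\end{equation}
We need two sharper bounds.

\begin{lem}\label{l:rel}
Let $x\in\partial\Omega$ and $r\leq r_0$. Write $\eps=\eps(r)$, and let $e,b,\phi,p,\nu$ be evaluated at $(x,r)$. Let $\psi$ be a Lipschitz function with compact support in $B(x,r)$ and $|\nabla\psi|\leq1/r$. Then
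\begin{equation}\label{e:normal}
\Big|\Rr(\psi\nu)-|p|^2\int_{x+\nu^\perp}\psi\,d\Hh^{N-1}\Big|\leq C\big(\eps e+\sqrt{eb}+\sqrt{e\phi}\big),
\end{equation}
and, for every unit vector $\tau\perp\nu$,
\begin{equation}\label{e:tangent}
|\Rr(\psi\tau)|\leq C\big(\eps e+b+\sqrt{e\phi}\big).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $x=0$ and $r=1$. For any unit vector $\tau$, consider the symmetric bilinear form
$$Q(\xi,\xi'):=(\xi\cdot\xi')\,\partial_\tau\psi-(\xi'\cdot\tau)(\xi\cdot\nabla\psi)-(\xi\cdot\tau)(\xi'\cdot\nabla\psi).$$
Then $\Rr(\psi\tau)=\sigma\int_\Omega Q(\nabla u,\nabla u)+O(\sqrt{e\phi})$. Comparing $\Omega$ with a half-space, we also have
\begin{equation}\label{e:half}
\int_\Omega\nabla\psi=-\nu\int_{\nu^\perp}\psi\,d\Hh^{N-1}+O(\eps).
\end{equation}

If $\tau=\nu$, then $\sigma Q(p,p)=-|p|^2\partial_\nu\psi$ for both boundary conditions. Replacing $\nabla u$ by $p$ changes the integral by $O(\sqrt{eb})$, so~\eqref{e:half} gives~\eqref{e:normal}.

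If $\tau\perp\nu$, we write
$$Q(\nabla u,\nabla u)=Q(\nabla u-p,\nabla u-p)-Q(p,p)+2Q(p,\nabla u).$$
The integral of the first term is $O(b)$. Next, $Q(p,p)=(|p|^2\tau-2(p\cdot\tau)p)\cdot\nabla\psi$. For both boundary conditions the vector in parentheses is orthogonal to $\nu$, so~\eqref{e:half} gives $\int_\Omega Q(p,p)=O(\eps e)$. Finally, with $\partial_p:=p\cdot\nabla$,
$$Q(p,\nabla u)=J-(p\cdot\tau)\nabla u\cdot\nabla\psi,\qquad J:=\partial_pu\,\partial_\tau\psi-\partial_\tau u\,\partial_p\psi.$$
In the Dirichlet case $p\cdot\tau=0$, and $\int_\Omega J=0$ because $u\in H^1(\R^N)$. In the Neumann case~\eqref{e:weak} gives $(p\cdot\tau)\int_\Omega\nabla u\cdot\nabla\psi=O(\sqrt{e\phi})$. In this case $J$ involves only derivatives along $\nu^\perp$, so its integral over $\{z\cdot\nu>\eps\}$ vanishes. Hence
$$\Big|\int_\Omega J\Big|\leq C|p|\int_{\Omega\cap B(0,1)\cap\{|z\cdot\nu|\leq\eps\}}|\nabla u|\leq C|p|\big(\eps|p|+\sqrt{\eps b}\big)\leq C(\eps e+b).$$
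This proves~\eqref{e:tangent}.
\end{proof}

\subsection{Estimate on the energy in a boundary strip}
\begin{proof}[Proof of Proposition~\ref{p:strip}]
Replacing $r_0$ by $r$ can only decrease $\Phi$. By scaling, we may thus assume that $r=r_0=1$ and $\int_\Omega(|\nabla u|^2+f^2)=1$. Let $\theta\leq1/20$ be a number to be fixed in Step 1. For $k\geq0$ we set
$$r_k:=\theta^k,\qquad t_k:=r_k/20,\qquad\eps_k:=\eps(r_k).$$
For each $k$ we take a $t_k$-net $\{x_i\}$, with cut-off functions $\psi_i$ and $\Psi_k:=\sum_i\psi_i$. We denote by $e_i,b_i,\phi_i,p_i,\nu_i$ the quantities attached to $(x_i,r_k)$, and we put
$$E_k:=\sum_ie_i,\qquad\beta_k:=\sum_ib_i.$$
By bounded overlap these sums are finite, and
\begin{equation}\label{e:sums}
\sum_i\phi_i\leq Cr_k,\qquad\int_{\Sigma_{t_k}}|\nabla u|^2\leq r_kE_k.
\end{equation}
By Lemma~\ref{l:geo}(ii), the unit field $n_k:=\nabla d_{t_k}/|\nabla d_{t_k}|$ is defined in $\{|d|<5t_k\}$, and
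\begin{equation}\label{e:nk}
|n_k-\nu(x,r_k)|+r_k|Dn_k|\leq C\eps_k\quad\text{in }B(x,5t_k),\quad\text{for every }x\in\partial\Omega.
\end{equation}
We set $X_k:=\Psi_kn_k$ and $M_k:=|\Rr(X_k)|$. Note that $M_0+\beta_0\leq C$.

\step1 We estimate $\beta_{k+1}$. Every point of the $t_{k+1}$-net lies in some ball $B(x_i,t_k)$, and each of these balls contains at most $C\theta^{-N}$ such points. Lemma~\ref{l:excess} gives
$$\beta_{k+1}\leq CC_1\theta\beta_k+C\theta^{-N}C_\theta(\eps_kE_k+r_k).$$
We fix $\theta=\theta(N)$ so that $CC_1\theta\leq1/4$, and we require $\eps_*\leq1/C_\theta$. Then
\begin{equation}\label{e:one}
\beta_{k+1}\leq\tfrac14\beta_k+C(\eps_kE_k+r_k).
\end{equation}

\step2 We estimate $E_k$. We have
$$\Rr(X_k)=\sum_i\Rr(\psi_i\nu_i)+\sum_i\Rr\big(\psi_i(n_k-\nu_i)\big).$$
We use~\eqref{e:normal} and~\eqref{e:cutoff} in the first sum, and~\eqref{e:trivial} and~\eqref{e:nk} in the second. This gives
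$$M_k\geq\sum_i\Big(c|p_i|^2r_k^{N-1}-C\big(\eps_ke_i+\sqrt{e_ib_i}+\sqrt{e_i\phi_i}+\phi_i\big)\Big).$$
If $\eps_*$ is small,~\eqref{e:pyth} and Young's inequality yield
\begin{equation}\label{e:two}
E_k\leq C(M_k+\beta_k+r_k).
\end{equation}

\step3 We estimate $M_{k+1}$. Let $Y_i:=\psi_i\Psi_{k+1}(n_{k+1}-n_k)$. In $\{|d|<t_{k+1}\}$ we have $X_{k+1}-X_k=\sum_iY_i$, so~\eqref{e:rellich} gives
$$\Rr(X_{k+1})-\Rr(X_k)=\sum_i\Rr(Y_i).$$
Each point of the support of $\psi_i\Psi_{k+1}$ lies in a ball $B(y,3t_{k+1})$ with $y\in\partial\Omega$ and $B(y,r_{k+1})\subseteq B(x_i,r_k)$. By~\eqref{e:nk} and Lemma~\ref{l:geo}(i), on this support
$$|n_k-\nu_i|+|n_{k+1}-\nu_i|+r_k|Dn_k|+r_k|Dn_{k+1}|\leq C\eps_k.$$
Hence $r_k\|DY_i\|_\infty\leq C\eps_k$. Since $n_k$, $n_{k+1}$ and $\nu_i$ are unit vectors,
$$Y_i\cdot\nu_i=\tfrac12\psi_i\Psi_{k+1}\big(|n_k-\nu_i|^2-|n_{k+1}-\nu_i|^2\big),$$
and so $r_k\|\nabla(Y_i\cdot\nu_i)\|_\infty\leq C\eps_k^2$. We expand $Y_i$ in an orthonormal basis containing $\nu_i$. We apply~\eqref{e:trivial} to the normal component and~\eqref{e:tangent} to the other ones, and we find
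$$|\Rr(Y_i)|\leq C\eps_k^2(e_i+\phi_i)+C\eps_k\big(\eps_ke_i+b_i+\sqrt{e_i\phi_i}\big)\leq C\big(\eps_k^2e_i+\eps_kb_i+\phi_i\big).$$
Therefore
\begin{equation}\label{e:three}
M_{k+1}\leq M_k+C\big(\eps_k^2E_k+\eps_k\beta_k+r_k\big).
\end{equation}

\step4 We insert~\eqref{e:two} in~\eqref{e:one} and~\eqref{e:three}. If $\eps_*$ is small, we get the componentwise inequality
$$\begin{pmatrix}M_{k+1}\\ \beta_{k+1}\end{pmatrix}\leq\begin{pmatrix}1+C\eps_k^2&C\eps_k\\ C\eps_k&1/2\end{pmatrix}\begin{pmatrix}M_k\\ \beta_k\end{pmatrix}+Cr_k\begin{pmatrix}1\\1\end{pmatrix}.$$
The matrix is symmetric, and $2C\eps_k|\xi_1\xi_2|\leq2C^2\eps_k^2\xi_1^2+\xi_2^2/2$. Its operator norm is therefore at most $1+(C+2C^2)\eps_k^2$. Since $\sum_kr_k\leq2$, iteration and~\eqref{e:two} give
$$E_k\leq C\exp\Big(C\sum_{j<k}\eps_j^2\Big)\leq Ce^{C\Phi(r_k)}.$$
Here we used that $\eps_j^2\leq\int_{r_j}^{r_{j-1}}\eps(s)^2\,ds/s$ for $j\geq1$. If $\delta>t_0$ the proposition is trivial. Otherwise we choose $k$ with $t_{k+1}<\delta\leq t_k$, and we conclude by~\eqref{e:sums}.
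\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{t:dir} and~\ref{t:neu}}
\begin{proof}[Proof of Theorems~\ref{t:dir} and~\ref{t:neu}]
By symmetry we may assume that $\lambda_n^b\leq\lambda_n^a$. Let $u\in S_n^b$ have norm $1$ in $L^2(\Omega_b)$. It solves~\eqref{e:weak} in $\Omega_b$, with $\|\nabla u\|_{L^2}\leq\ell^{-1}$ and $\|f\|_{L^2}\leq\ell^{-2}$.

To control $u^2$ together with $|\nabla u|^2$, we add one variable. Fix a nonzero $\zeta\in C_c^\infty(\R)$. The set $\Omega_b\times\R$ is $(\eps,r_0)$-Reifenberg-flat in $\R^{N+1}$. The function $u(x)\zeta(s/\ell)$ solves~\eqref{e:weak} there, with the same boundary condition and with right-hand side $f(x)\zeta(s/\ell)-\ell^{-2}u(x)\zeta''(s/\ell)$. If $32\delta\leq\ell$, Proposition~\ref{p:strip} in dimension $N+1$, with $r=\ell$, gives
$$\int_{\Sigma_{32\delta}}\big(\ell^2|\nabla u|^2+u^2\big)\leq A,\qquad A:=C\,\frac\delta\ell\,e^{C\Phi(\delta)}.$$
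If in addition $C_0A\leq1/2$, Lemma~\ref{l:red} yields $\lambda_n^a-\lambda_n^b\leq CA\ell^{-2}$. If either of these two conditions fails, then $A\geq c$, and trivially $\lambda_n^a-\lambda_n^b\leq CA\lambda_n^a$. Since $\ell^{-2}\leq\lambda_n^a+r_0^{-2}$, the required estimate holds in all cases.
\end{proof}

\begin{remark}\label{r:one}
Let $\Omega$ be a bounded $(\eps,r_0)$-Reifenberg-flat domain, with $\eps(r_0)$ small in terms of $N$, and let $\delta\leq r_0/16$. Let $\Omega'$ be an arbitrary open set with $\{d>\delta\}\subseteq\Omega'\subseteq\{d>-\delta\}$. By Lemma~\ref{l:smooth}, $\Omega_\delta^-\subseteq\Omega'\subseteq\Omega_\delta^+$. We apply Theorem~\ref{t:dir} to $\Omega$ and $\Omega^\pm_\delta$, with the flatness function $C\eps(16\max\{r,\delta\})$. By the monotonicity of the Dirichlet eigenvalues,
$$|\lambda_n(\Omega')-\lambda_n(\Omega)|\leq Cn^{3/N}r_0^{-3}\,\delta\,e^{C\Phi(\delta)}.$$
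\end{remark}

\section{Optimality of the stability estimates}\label{s:opt}
From now on $\lambda_n$ and $\mu_n$ have their original meaning. We let $\eps$ be as in Theorem~\ref{t:opt}, and by scaling we take $r_0=1$.

We construct a conformal map $F$ of the unit disk $\D$ such that $|F'|\leq1$, while $1/|F'|$ has large integral means. Two classical ideas are involved. One is the use of lacunary series to obtain large integral means; see~\cite[Chapter 8]{Pom}. The other, which goes back to Duren, Shapiro and Shields~\cite{DSS}, is to take for $-\log|F'|$ the Poisson integral of a positive measure satisfying a Zygmund condition.

\subsection{Construction of the domain}
Let $\eta=\eta(N)\in\,]0,1/2[$ be small. The constants $C$ below do not depend on $\eta$. We set
$$\omega(t):=\eta\,\eps(\min\{t,1\}^2),\qquad a_j:=\omega(4^{-j}),\qquad U_k(\vartheta):=\sum_{j=1}^ka_j\cos(4^j\vartheta),\qquad s_k:=\sum_{j=1}^ka_j^2.$$
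The function $\omega$ is nondecreasing and $t^{-1/2}\omega(t)$ is nonincreasing. In particular $a_i\leq2^{j-i}a_j$ for $i\leq j$. Moreover,
\begin{equation}\label{e:Phis}
\Phi(16^{-k})\leq3(1+\eta^{-2}s_k),
\end{equation}
so that $s_k\to\infty$. For each integer $m\geq1$, let $k_m$ be the first $k$ with $s_k\geq m$. Then $s_{k_m}<m+1$. We define the even, $2\pi$-periodic function
$$W:=\sup_{m\geq1}\big(U_{k_m}-m/16\big)_+.$$
Zygmund's inequality for lacunary series~\cite[Chapter V, Theorem 8.20]{Zyg} states that $\|U_k\|_{L^6}\leq C\|U_k\|_{L^2}$. Hence
$$\int_0^{2\pi}W\leq\sum_m(16/m)^5\int_0^{2\pi}U_{k_m}^6\leq C\sum_mm^{-2}\leq C.$$
We can therefore define, for $z\in\D$,
$$g(z):=-\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\vartheta}+z}{e^{i\vartheta}-z}\,W(\vartheta)\,d\vartheta,\qquad F(z):=2+\int_0^ze^{g(\xi)}\,d\xi.$$
Since $\re g\leq0$, the map $F$ extends to a $1$-Lipschitz map on $\overline\D$, and $1\leq\re F\leq3$. Also, $F(\bar z)=\overline{F(z)}$ and $F'(0)>0$.

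\begin{lem}\label{l:bloch}
For $z\in\D$ we have $(1-|z|)|g'(z)|\leq C\omega(1-|z|)$.
\end{lem}
\begin{proof}
Let $h=2\pi4^{-j}$ with $j\in\mathbb Z$. The terms of $U_k$ of index $i\geq j$ have period $h$. Thus
$$|U_k(\vartheta+h)-U_k(\vartheta)|\leq\sum_{1\leq i<j}a_i4^ih\leq2\pi\omega(h)$$
for every $k$, and the same bound holds almost everywhere for $W$.

Let $H(\xi):=g(e^{i\xi})$ for $\im\xi>0$. The real part of $H(\cdot+h)-H$ is bounded by $2\pi\omega(h)$, so
$$|H'(\xi+h)-H'(\xi)|\leq C\omega(h)/\im\xi.$$
Put $\Lambda(y):=\sup_{\im\xi\geq y}|H''(\xi)|$. The Taylor coefficients of $g$ are bounded, so $\Lambda(y)\leq Cy^{-3}$. By Cauchy's estimate, $|H'''(\xi)|\leq2\Lambda(y/2)/y$ if $\im\xi\geq y$. We choose $h$ as above in $[y/64,y/16]$. Taylor's formula for $H'$ then gives
$$\Lambda(y)\leq\frac{C\omega(h)}{hy}+\frac hy\Lambda(y/2)\leq\frac{C\omega(y)}{y^2}+\frac1{16}\Lambda(y/2).$$
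We iterate this inequality. Since $16^{-l}\Lambda(2^{-l}y)\to0$ as $l\to\infty$, we obtain $\Lambda(y)\leq C\omega(y)/y^2$.

As $H'$ tends to $0$ when $\im\xi\to\infty$, it follows that
$$|zg'(z)|\leq\int_y^\infty\Lambda(s)\,ds\leq\frac{C\omega(y)}{y}\leq \frac{C\omega(1-|z|)}{1-|z|},\qquad y:=\log\frac1{|z|}.$$
This proves the lemma for $|z|\geq1/2$. For $|z|<1/2$ it follows by the maximum principle.
\end{proof}

Let $G:=F(\D)$. We put $\Pi(x):=x_1+ix_2$ if $N=2$, and $\Pi(x',x_N):=|x'|+ix_N$ if $N\geq3$. Up to a dilation, our domain is
$$\Omega:=\Pi^{-1}(G).$$

\begin{prop}\label{p:domain}
If $\eta$ is small, $F$ is injective on $\overline\D$. The set $\Omega$ is bounded, connected and symmetric with respect to $\{x_N=0\}$. It is $(C\eta\eps,r_1)$-Reifenberg-flat for some $r_1\in\,]0,1]$, and
\begin{equation}\label{e:mink}
\Hh^{N-1}(\partial\Omega)\leq C,\qquad|\{|d|\leq\delta\}|\leq C\delta\quad\text{for }\delta\leq1.
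\end{equation}
\end{prop}
\begin{proof}
Becker's criterion~\cite[Theorem 1.11]{Pom} states that a holomorphic function with $F'\neq0$ and $(1-|z|^2)|zF''/F'|\leq1$ is injective in $\D$. It applies by Lemma~\ref{l:bloch}.

\step1 Fix $\zeta\in\partial\D$. For $0<t\leq1$ we set $z_t:=(1-t)\zeta$ and $\rho(t):=t|F'(z_t)|$. By Lemma~\ref{l:bloch}, $1/2\leq t\rho'/\rho\leq3/2$. Thus $\rho$ is increasing, and $|F'(0)|t^{3/2}\leq\rho(t)\leq t$.

Let $z\in\overline\D$ with $|z-\zeta|\leq2t$, and let $\gamma(s):=(1-s)z+sz_t$ for $0<s\leq1$. We have $st\leq1-|\gamma(s)|\leq2t$ and $|\gamma'|\leq3t$. Lemma~\ref{l:bloch} gives $|g(\gamma(s))-g(z_t)|\leq C\omega(t)\log(1/s)$, whence
$$\int_0^1\Big|\frac{F'(\gamma(s))}{F'(z_t)}-1\Big|\,ds\leq\int_0^1\big(s^{-C\omega(t)}-1\big)\,ds\leq C\omega(t).$$
We use this bound for $z$ and for $\zeta$, and we find
\begin{equation}\label{e:affine}
|F(z)-F(\zeta)-F'(z_t)(z-\zeta)|\leq C\omega(t)\rho(t).
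\end{equation}
The choice $t=|z-\zeta|/2$ shows that
\begin{equation}\label{e:far}
|F(z)-F(\zeta)|\geq\rho(|z-\zeta|/2)\qquad\text{for all }z\in\overline\D\setminus\{\zeta\}.
\end{equation}
In particular $F$ is injective on $\overline\D$, and $\partial G=F(\partial\D)$.

\step2 We check that $G$ is flat. Given a small $r$, choose $t$ with $\rho(t)=r$. Recall that $\eps(r)\geq\eps(1)r^{1/4}$. If $r$ is below a threshold $r_1$ independent of $\zeta$, then $t\leq\sqrt r\leq\eta\eps(r)$, and so $\omega(t)\leq\eta\eps(r)$.

Put $\nu:=-\zeta F'(z_t)/|F'(z_t)|$. If $F(z)\in B(F(\zeta),r)$, then $|z-\zeta|<2t$ by~\eqref{e:far}, and~\eqref{e:affine} gives
$$\Big|(F(z)-F(\zeta))\cdot\nu-\frac rt\re(1-z\bar\zeta)\Big|\leq C\eta\eps(r)r.$$
The quantity $\re(1-z\bar\zeta)$ is nonnegative, and it is at most $2t^2$ if $z\in\partial\D$. With a suitable $C$, consider the two caps of $B(F(\zeta),r)$ in Definition~\ref{d:flat} for the flatness $C\eta\eps(r)$. We have shown that the lower cap does not meet $G$ and that the upper cap does not meet $\partial G$. The upper cap contains $F(z_{t/2})$ by~\eqref{e:affine}, so it lies in $G$.

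\step3 Let $N\geq3$ and $x\in\partial\Omega$, so that $|x'|\geq1$. Let $\nu=\nu_1+i\nu_2$ be the normal of $G$ in $B(\Pi(x),r)$. The map $\Pi$ is $1$-Lipschitz, and for $y\in B(x,r)$
$$(\Pi(y)-\Pi(x))\cdot\nu=(y-x)\cdot\Big(\nu_1\frac{x'}{|x'|},\nu_2\Big)+O(r^2).$$
Since $r\leq\eta\eps(r)$, the flatness passes from $G$ to $\Omega$. Finally, $\partial\Omega$ is the image of $\partial\D$ (if $N=2$) or of $\partial\D\times\mathbb S^{N-2}$ (if $N\geq3$) under a $C$-Lipschitz map. This gives~\eqref{e:mink}.
\end{proof}

\subsection{Lower bound on the energy in a boundary strip}
From now on $c'$ and $C'$ denote positive constants which may depend on $\Omega$, but not on $\delta$. We consider two eigenfunctions, both normalized in $L^2(\Omega)$.

The first one, $u_D$, is the positive first Dirichlet eigenfunction.

The second one, $u_N$, minimizes the Rayleigh quotient among the functions of $H^1(\Omega)$ that are odd in $x_N$. By the symmetry of $\Omega$, it is a Neumann eigenfunction, and we denote its eigenvalue by $\mu>0$. The set $\Omega^+:=\Omega\cap\{x_N>0\}$ is connected, because $F$ maps the upper half-disk onto $G\cap\{\im z>0\}$. If $w$ is any minimizer, so is $\operatorname{sgn}(x_N)|w|$, and the strong maximum principle shows that $w$ does not vanish in $\Omega^+$. Hence the minimizer is unique up to a factor, and we take $u_N>0$ in $\Omega^+$.

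By uniqueness, both $u_D$ and $u_N$ depend only on $\Pi(x)$.

\begin{prop}\label{p:lower}
Let $u=u_D$ or $u=u_N$. For all small $\delta>0$,
$$\int_{\Sigma_\delta}|\nabla u|^2\geq c'\delta\exp\big(\eta^2\Phi(\delta)/48\big).$$
Moreover, $u$ is bounded.
\end{prop}
\begin{proof}
We write $u=v\circ F^{-1}\circ\Pi$, and we set $\kappa:=(\re F)^{N-2}$. This function is Lipschitz on $\overline\D$, and $\kappa\geq1$.

\step1 We show that $\nabla v$ does not degenerate near some boundary arc. By conformal invariance, for every measurable $S\subseteq\D$,
\begin{equation}\label{e:conformal}
\int_{\Pi^{-1}(F(S))}|\nabla u|^2=c\int_S\kappa|\nabla v|^2.
\end{equation}
The same change of variables shows that $v\in V(\D)$ is a weak solution of
$$-\operatorname{div}(\kappa\nabla v)=\lambda\kappa|F'|^2v\quad\text{in }\D,$$
where $\lambda$ is the eigenvalue of $u$, and the boundary condition is that of $u$. Equivalently, $-\Delta v=\nabla\log\kappa\cdot\nabla v+\lambda|F'|^2v$. The coefficients are bounded, so the $W^{2,q}$ estimates in the disk give $v\in C^1(\overline\D)$. In particular $u$ is bounded.

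Suppose that $\nabla v=0$ on all of $\partial\D$. Then $v$ is constant on $\partial\D$, and the constant is zero, by the boundary condition or by oddness. Since $v>0$ in the upper half-disk, Hopf's lemma gives $\nabla v(i)\neq0$, a contradiction. Hence there is an interval $I\subseteq[0,2\pi]$ such that
\begin{equation}\label{e:nondeg}
|\nabla v((1-t)e^{i\vartheta})|\geq c'\qquad\text{for }\vartheta\in I,\ 0\leq t\leq c'.
\end{equation}

\step2 We estimate the integral of $e^{U_k}$ over $I$. For $|s|\leq1$ we have $e^s\geq1+s+s^2/3>0$. With $s=a_j\cos(4^j\vartheta)$, the middle expression has mean $1+a_j^2/6$, and its frequencies are $l4^j$ with $|l|\leq2$. A sum $\sum_jl_j4^j$ with $|l_j|\leq2$ vanishes only if all the $l_j$ do. Therefore
$$\frac1{2\pi}\int_0^{2\pi}e^{U_k}\geq\prod_{j=1}^k(1+a_j^2/6)\geq e^{s_k/8}.$$
Fix $j$ with $2\pi4^{-j}\leq|I|$. For $k\geq j$, the function $U_k-U_j$ has period $2\pi4^{-j}$, and $|U_j|\leq j$. It follows that
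\begin{equation}\label{e:moment}
\int_Ie^{U_k}\geq c'e^{s_k/8}\qquad\text{for all }k\geq j.
\end{equation}

\step3 Given a small $\delta$, let $m$ be the largest integer with $16^{-k_m}\geq\delta$, and put $k:=k_m$. Using~\eqref{e:Phis} with $k_{m+1}$ in place of $k$, we get
\begin{equation}\label{e:m}
m\geq\eta^2\Phi(\delta)/3-3.
\end{equation}
The function $-\re g$ is the Poisson integral of $W\geq U_k-m/16$. For $0<t\leq\sqrt\delta\leq4^{-k}$ we have $t\sum_{j\leq k}a_j4^j\leq1$, and therefore
$$-\log|F'((1-t)e^{i\vartheta})|\geq\sum_{j=1}^ka_j(1-t)^{4^j}\cos(4^j\vartheta)-\frac m{16}\geq U_k(\vartheta)-1-\frac m{16}.$$
Let $T(\vartheta):=\delta\exp(U_k(\vartheta)-1-m/16)$. Since $e^{U_k}\leq4^k\leq\delta^{-1/2}$, we have $T\leq\sqrt\delta$. For $0<t<T(\vartheta)$, integration along the radius gives
$$|F((1-t)e^{i\vartheta})-F(e^{i\vartheta})|\leq t\delta/T(\vartheta)<\delta.$$
The corresponding points of $\Omega$ thus lie in $\Sigma_\delta$. By~\eqref{e:conformal},~\eqref{e:nondeg} and~\eqref{e:moment},
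$$\int_{\Sigma_\delta}|\nabla u|^2\geq c'\int_IT(\vartheta)\,d\vartheta\geq c'\delta\,e^{m/8-m/16}.$$
We conclude by~\eqref{e:m}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:opt}}
\begin{proof}[Proof of Theorem~\ref{t:opt}]
We compare $\Omega$ with the sets $\Omega^-_\delta$ of Lemma~\ref{l:smooth}, for small $\delta$. These sets are symmetric with respect to $\{x_N=0\}$ and do not meet $\Sigma_\delta$.

\step1 We check the geometric conditions. By Proposition~\ref{p:domain} and Lemma~\ref{l:smooth}, the sets $\Omega$ and $\Omega_\delta^-$ are $(C\eta\eps,r_2)$-Reifenberg-flat with $r_2:=r_1/16$, and their boundaries have uniformly bounded measure. We fix $\eta=\eta(N)$ so small that also $C\eta\leq\eps_*$.

The chain of convex sets in the proof of Lemma~\ref{l:poin}, applied to $\Omega^-_\delta$, joins any point of $\Omega_\delta^-$ to $\{d\geq r_2/8\}$ inside $\Omega_\delta^-$. The set $\{d\geq r_2/8\}$ lies in a compact connected subset of $\Omega$, which is contained in $\Omega^-_\delta$ for small $\delta$. Hence $\Omega^-_\delta$ is connected.

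\step2 We treat the Dirichlet problem. Write $\lambda_j=\lambda_j(\Omega)$, and note that $\lambda_1<\lambda_2$. Let $w$ be a normalized first eigenfunction in $\Omega_\delta^-$, and decompose it as $w=a u_D+h$, with $h$ orthogonal to $u_D$ in $L^2(\Omega)$. Then
$$\lambda_1(\Omega_\delta^-)-\lambda_1=\|\nabla h\|^2_{L^2}-\lambda_1\|h\|_{L^2}^2\geq(1-\lambda_1/\lambda_2)\|\nabla h\|_{L^2}^2.$$
Since $w=0$ in $\Sigma_\delta$, we have $\|\nabla h\|_{L^2}^2\geq a^2\int_{\Sigma_\delta}|\nabla u_D|^2$. We also have $\|\nabla h\|_{L^2}^2\geq\lambda_2(1-a^2)\geq(1-a^2)\int_{\Sigma_\delta}|\nabla u_D|^2$. Adding the two bounds, we get
$$\lambda_1(\Omega_\delta^-)-\lambda_1(\Omega)\geq c'\int_{\Sigma_\delta}|\nabla u_D|^2.$$

\step3 We treat the Neumann problem. Let $n\geq2$ be the smallest index with $\mu_n(\Omega)=\mu$. Let $Z$ be the span of the first $n-1$ eigenfunctions. By the definition of $\mu$, the functions in $Z$ are even in $x_N$. In $\Omega_\delta^-$ they are therefore orthogonal to $u_N$, both in $L^2$ and in energy. As $\delta\to0$, their Rayleigh quotients in $\Omega^-_\delta$ are at most $\mu_{n-1}(\Omega)+o(1)$, while that of $u_N$ tends to $\mu>\mu_{n-1}(\Omega)$. For small $\delta$, the min-max principle applied to $Z\oplus\R u_N$ gives
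$$\mu_n(\Omega_\delta^-)\leq\frac{\mu-\int_{\Omega\setminus\Omega_\delta^-}|\nabla u_N|^2}{1-\int_{\Omega\setminus\Omega^-_\delta}u_N^2}\leq\mu_n(\Omega)-\int_{\Sigma_\delta}|\nabla u_N|^2+C'\delta.$$
In the last inequality we used~\eqref{e:mink} and the boundedness of $u_N$.

\step4 Let $c:=\eta^2/96$. Since $\Phi(\delta)\to\infty$, Proposition~\ref{p:lower} and Steps 2 and 3 show that, for small $\delta$,
$$\min\big\{\lambda_1(\Omega_\delta^-)-\lambda_1(\Omega),\ \mu_n(\Omega)-\mu_n(\Omega_\delta^-)\big\}\geq7r_2^{-3}\,\delta\,e^{c\Phi(\delta)}.$$
We now dilate all the sets by the factor $1/r_2$. As $\eps$ is nondecreasing, they become $(\eps,1)$-Reifenberg-flat. The eigenvalues are multiplied by $r_2^2$, and the distance between the complements becomes at most $\delta':=7\delta/r_2$. Since $\Phi(\delta')\leq\Phi(\delta)$, the dilated sets, indexed by $\delta'$, have all the required properties.
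\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} V.~I. Burenkov and E.~B. Davies. Spectral stability of the Neumann Laplacian. {\em J. Differential Equations}, 186:485--508, 2002.

\bibitem{BLL} V.~I. Burenkov, P.~D. Lamberti and M.~Lanza de Cristoforis. Spectral stability of nonnegative self-adjoint operators. {\em J. Math. Sci.}, 149:1417--1452, 2008.

\bibitem{BW} S.-S. Byun and L.~Wang. Elliptic equations with BMO coefficients in Reifenberg domains. {\em Comm. Pure Appl. Math.}, 57:1283--1310, 2004.

\bibitem{DT} G.~David and T.~Toro. Reifenberg parameterizations for sets with holes. {\em Mem. Amer. Math. Soc.}, 215(1012), 2012.

\bibitem{Davies} E.~B. Davies. Sharp boundary estimates for elliptic operators. {\em Math. Proc. Cambridge Philos. Soc.}, 129:165--178, 2000.

\bibitem{DSS} P.~L. Duren, H.~S. Shapiro and A.~L. Shields. Singular measures and domains not of Smirnov type. {\em Duke Math. J.}, 33:247--254, 1966.

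\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{HMT} S.~Hofmann, M.~Mitrea and M.~Taylor. Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains. {\em Int. Math. Res. Not.}, 2010(14):2567--2865, 2010.

\bibitem{JK} D.~Jerison and C.~E. Kenig. The Neumann problem on Lipschitz domains. {\em Bull. Amer. Math. Soc.}, 4:203--207, 1981.

\bibitem{KT} C.~E. Kenig and T.~Toro. Harmonic measure on locally flat domains. {\em Duke Math. J.}, 87:509--551, 1997.

\bibitem{LM} A.~Lemenant and E.~Milakis. Quantitative stability for the first Dirichlet eigenvalue in Reifenberg flat domains in $\R^N$. {\em J. Math. Anal. Appl.}, 364:522--533, 2010.

\bibitem{LMS} A.~Lemenant, E.~Milakis and L.~V. Spinolo. Spectral stability estimates for the Dirichlet and Neumann Laplacian in rough domains. {\em J. Funct. Anal.}, 264:2097--2135, 2013. arXiv:1209.3581.

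\bibitem{LMS2} A.~Lemenant, E.~Milakis and L.~V. Spinolo. On the extension property of Reifenberg-flat domains. {\em Ann. Acad. Sci. Fenn. Math.}, 39:51--71, 2014. arXiv:1209.3602.

\bibitem{MV} P.~Mattila and M.~Vuorinen. Linear approximation property, Minkowski dimension, and quasiconformal spheres. {\em J. London Math. Soc. (2)}, 42:249--266, 1990.

\bibitem{Pom} Ch.~Pommerenke. {\em Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Reif} E.~R. Reifenberg. Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type. {\em Acta Math.}, 104:1--92, 1960.

\bibitem{SS} G.~Savar\'e and G.~Schimperna. Domain perturbations and estimates for the solutions of second order elliptic equations. {\em J. Math. Pures Appl.}, 81:1071--1112, 2002.

\bibitem{Toro} T.~Toro. Geometric conditions and existence of bi-Lipschitz parameterizations. {\em Duke Math. J.}, 77:193--227, 1995.

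\bibitem{Zyg} A.~Zygmund. {\em Trigonometric Series}, Vol.~I. Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
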